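# Uniform Exponents of Approximation and Points of Transcendence Degree One

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\theta$ be a point of $\mathbb C^n$ whose coordinates generate a field of transcendence degree at most one. We show that the uniform exponent of approximation to $\theta$ by integer linear forms is bounded in terms of $n$ alone. This extends to all algebraic curves, whatever their degree, a classical property of the points $(\xi,\dots,\xi^n)$. It follows from a Liouville inequality on an arbitrary algebraic variety, with an exponent that does not depend on the variety. We also obtain a root separation theorem for polynomials with few terms. The arithmetic input is Vojta's height inequality, a proof of which was announced in December 2026.

## 1. Introduction

Gel'fond's transcendence criterion says that a transcendental number $\xi$ cannot give very small values, at every scale, to integer polynomials of degree at most $n$. Bugeaud and Laurent [4] measured this by a uniform exponent $\hat w_n(\xi)$. It is the value at $(\xi,\dots,\xi^n)$ of the following function.

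**Definition 1.1.** *For $\theta=(\theta_1,\dots,\theta_n)\in\mathbb C^n$, let $\hat w(\theta)$ be the supremum of the real numbers $w$ for which the system*
$$0<|x_0+x_1\theta_1+\dots+x_n\theta_n|\le X^{-w},\qquad \max_i|x_i|\le X \tag{1}$$
*is solvable in integers for all large $X$.*

Davenport and Schmidt [7] proved that $\hat w_n(\xi)\le 2n-1$ for transcendental real $\xi$. For $n=2$ the optimal bound is $(3+\sqrt5)/2$, and it is attained by Roy's Fibonacci continued fractions [3, 22]. Bugeaud and Laurent computed $\hat w_2$ for the Sturmian continued fractions. They stressed the boundedness of the uniform exponents, and its importance for approximation by algebraic numbers and algebraic integers.

This boundedness does not hold for general points. Khintchine [11] found points of $\mathbb R^2$ with $\hat w(\theta)=\infty$. On an algebraic curve defined over $\mathbb Q$ the exponent is finite, but the proofs use resultants or Liouville's inequality, so the bounds grow with the degree of the curve. Even for $\theta=(\xi,\xi^D)$ they tend to infinity with $D$.

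The situation resembles that of algebraic numbers before Roth's theorem, and one may ask whether the degree is really needed. We show that it is not:
$$\operatorname{trdeg}_{\mathbb Q}\mathbb Q(\theta)\le 1\quad\Longrightarrow\quad \hat w(\theta)\le C(n).$$
The underlying result holds in every dimension. If integer polynomials of bounded degree and of height at most $H$ are smaller than $H^{-c}$ at a general point of a variety $V$, then they have a common zero on $V$ near that point. The exponent $c$ is independent of $V$.

Part 2 recalls the earlier bounds and states Vojta's inequality, on which all our results depend. The results are stated in Part 3. In Part 4 we use Vojta's inequality to differentiate sequences of rational numbers at a bounded cost, and in Part 5 we extend these derivations to sequences of complex numbers. The main theorem is proved in Part 6 and applied to curves in Part 7. Part 8 contains some questions.

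## 2. Earlier bounds and Vojta's inequality

The known results are conveniently sorted by transcendence degree.

**Theorem 2.1.**

(i) *If $\theta\in\mathbb R^n$ has algebraic coordinates, then $\hat w(\theta)\le n$.*

(ii) *If $\xi$ is a transcendental real number, then $\hat w(\xi,\dots,\xi^n)\le 2n-1$.*

(iii) *A connected real analytic submanifold of $\mathbb R^n$ of dimension at least $2$, not contained in a rational affine hyperplane, has points with $\hat w(\theta)=\infty$.*

The first assertion comes from Schmidt's Subspace Theorem [24]. The second is from [7], and Poëls [21] has improved it by a term of lower order. The third is due to Kleinbock, Moshchevitin and Weiss [12]. Applied to algebraic surfaces, it shows that there is no bound in transcendence degree two.

Some plane curves have been studied separately. Roy [23] extended his results on the parabola to rational conics. Lozier and Roy [16] treated the curve $(\xi,\xi^3)$. By Jarník's identity [10], their theorem gives $\hat w(\xi,\xi^3)<3.38$. In the other direction, Moshchevitin [18] has constructed points with $\hat w>2$ on the graph of any rational polynomial of degree at least $3$.

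We turn to the arithmetic input. For a divisor $E$ on a smooth projective variety over $\mathbb Q$, let $h_E$ be a logarithmic height and $\lambda_E$ a Weil function at the archimedean place. We refer to [9] for their basic properties.

**Theorem 2.2 (Vojta's inequality).** *Let $Y$ be a smooth, projective, geometrically irreducible variety over $\mathbb Q$, with canonical divisor $K_Y$. Let $D$ be a simple normal crossings divisor, $A$ an ample divisor, and $\varepsilon>0$. Then*
$$\lambda_D(y)+h_{K_Y}(y)\le\varepsilon h_A(y)+O(1)$$
*for all $y\in Y(\mathbb Q)$ outside a proper Zariski closed subset.*

This is a case of the Main Conjecture of [26]. Proofs of stronger statements were announced in December 2026 [1, 19]. We use the result as a black box and have not checked those proofs. A reader who prefers may regard Theorem 2.2 as the hypothesis of everything that follows.

## 3. A Liouville inequality independent of the variety

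The height of a polynomial is the largest modulus of its coefficients, and $\mathbb C^n$ carries the maximum norm.

**Theorem 3.1.** *For all positive integers $n$ and $d$ there is a number $c=c(n,d)\ge1$ with the following property. Let $V\subset\mathbb A^n$ be a closed subvariety, defined and irreducible over $\mathbb Q$. There is a non-empty Zariski open subset $V^\circ\subset V$, defined over $\mathbb Q$, such that for every compact set $\mathcal K\subset V^\circ(\mathbb C)$ the following holds once the real number $H$ is large enough.*

*If $\eta\in\mathcal K$, and if $P_1,\dots,P_N\in\mathbb Z[X_1,\dots,X_n]$ have degree at most $d$, height at most $H$, and satisfy*
$$\max_l|P_l(\eta)|\le H^{-c},$$
*then $P_1,\dots,P_N$ have a common zero $\alpha\in V(\mathbb C)$ with $|\alpha-\eta|\le H^{-1}$.*

The statement can be written as an inequality. Let $\delta(\eta)$ be the minimum of $1$ and of the distance from $\eta$ to the set of common zeros of the $P_l$ on $V(\mathbb C)$. If $\delta(\eta)>0$, apply the theorem with a large multiple of $H/\delta(\eta)$ in place of $H$. This gives
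$$\max_l|P_l(\eta)|\gg H^{-c}\,\delta(\eta)^{c}\qquad(\eta\in\mathcal K). \tag{2}$$
Only the implied constant depends on $V$ and $\mathcal K$. Elimination theory gives such inequalities with an exponent that grows with the degree of $V$.

When $\dim V=0$, inequality (2) is a weak form of the theorems of Roth and Schmidt. When $\dim V=1$, it leads to the bound announced in the introduction.

**Theorem 3.2.** *For every $n\ge1$ there is a number $C(n)$ such that $\hat w(\theta)\le C(n)$ for every $\theta\in\mathbb C^n$ with $\operatorname{trdeg}_{\mathbb Q}\mathbb Q(\theta)\le1$.*

There are no exceptional points. The theorem is therefore a criterion for algebraic independence: if (1) is solvable for all large $X$, with one fixed $w>C(n)$, then two of the $\theta_i$ are algebraically independent.

Our proof does not produce a value for $C(n)$. For real points of the plane, a more direct argument does.

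**Theorem 3.3.** *If $\theta_1,\theta_2$ are algebraically dependent real numbers, then $\hat w(\theta_1,\theta_2)\le2+\sqrt3$.*

We record three consequences. The first is Gel'fond's criterion for polynomials with few terms. It is a special case of Theorem 3.2.

**Corollary 3.1.** *For every $\xi\in\mathbb C$ and all integers $0<a_1<\dots<a_n$, we have $\hat w(\xi^{a_1},\dots,\xi^{a_n})\le C(n)$.*

**Corollary 3.2.** *There is a number $B(n)$ with the following property. Fix integers $0<a_1<\dots<a_n$ and a real number $R>1$. Let $x_0+x_1X^{a_1}+\dots+x_nX^{a_n}$ be a non-zero integer polynomial of height $H$. Any two distinct roots $\alpha,\beta$ of it in the annulus $R^{-1}\le|z|\le R$ satisfy*
$$|\alpha-\beta|\gg H^{-B(n)},$$
*where the implied constant depends on $R,a_1,\dots,a_n$.*

Corollary 3.2 is proved in Part 7. The restriction to an annulus cannot be dropped, nor can the open set in Theorem 3.1. Indeed, for large $a$, Mignotte's polynomial $X^D-2(aX-1)^2$ has four terms and has two roots near $0$ at a distance of order $H^{-(D+2)/4}$; see [17]. For trinomials, Koiran [13] obtained a separation bound of a different shape from linear forms in logarithms.

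**Corollary 3.3.** *Let $1,\theta_1,\dots,\theta_n$ be real numbers, linearly independent over $\mathbb Q$, in a field of transcendence degree at most one. Let $\beta\in\mathbb R^n$ and $\varepsilon>0$. For arbitrarily large $X$ there are integers $q,p_1,\dots,p_n$ with*
$$|q|\le X,\qquad\max_i|q\theta_i-p_i-\beta_i|\le X^{-1/C(n)+\varepsilon}.$$

*Proof.* By the transference theorem of [5], this holds with $\hat w(\theta)$ in place of $C(n)$. Apply Theorem 3.2. ∎

The method has several antecedents. Derivations have been used to remove the degree from Liouville's inequality over function fields since Kolchin [14]. Their relation to height inequalities over number fields appears in Vojta's tautological conjecture [27] and in the work of Pasten [20]. Li and Hong [15, Lemma 4.2] differentiate with respect to a transcendental parameter to bound an order of vanishing independently of a degree. The use of ultraproducts to obtain uniform bounds follows van den Dries and Schmidt [8].

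## 4. Derivations of sequences of rational numbers

Fix a non-principal ultrafilter $\mathcal U$ on the positive integers. A property holds for *almost all* indices if it holds on a member of $\mathcal U$. Let $\Omega$ be the field of sequences $u=(u_i)$ of complex numbers, two sequences being identified when they agree for almost all $i$. It is algebraically closed. The sequences of rational numbers form a subfield ${}^*\mathbb Q$.

A *scale* is a sequence $H=(H_i)$ of real numbers greater than $1$ that tends to infinity. Given a scale, put
$$v(u)=\lim_{\mathcal U}\frac{-\log|u_i|}{\log H_i}\quad(u\in\Omega),\qquad \mathsf h(u)=\lim_{\mathcal U}\frac{h(u_i)}{\log H_i}\quad(u\in{}^*\mathbb Q),$$
where $h$ is the logarithmic height of a rational number. These limits may be infinite. For a vector, $v$ denotes the minimum over the coordinates. Note that $v(H)=-1$.

Both $\mathsf h(u+u')$ and $\mathsf h(uu')$ are at most $\mathsf h(u)+\mathsf h(u')$. For non-zero $u\in{}^*\mathbb Q$ we have
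$$\mathsf h(1/u)=\mathsf h(u),\qquad |v(u)|\le\mathsf h(u). \tag{3}$$

The next lemma is the only place where Theorem 2.2 enters the proof of Theorem 3.1. Its constants depend on the field only through its transcendence degree.

**Lemma 4.1.** *Let $K\subset{}^*\mathbb Q$ be a finitely generated field on which $\mathsf h$ is finite. Let $t_1,\dots,t_r$ be a transcendence basis of $K$ with $\mathsf h(t_j)\le1$, and let $\partial_j$ be the derivation $t_j\,\partial/\partial t_j$ of $K$. Then every $u\in K^\times$ satisfies*
$$\mathsf h(\partial_ju/u)\le2\mathsf h(u)+2r\qquad\text{and}\qquad v(\partial_ju/u)\ge-2r.$$

*Proof.* Put $f=\partial_ju/u$. We may assume $f\neq0$.

The field $\mathbb Q$ is algebraically closed in ${}^*\mathbb Q$. Hence $K$ is the function field of a smooth, projective, geometrically irreducible variety $Y$ over $\mathbb Q$. By resolution of singularities, we choose $Y$ so that $t_1,\dots,t_r,u$ are morphisms to $\mathbb P^1$ whose zeros and poles lie in a simple normal crossings divisor $D$.

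The generic point of $Y$ has coordinates in ${}^*\mathbb Q$, so it is represented by a sequence $y_i\in Y(\mathbb Q)$. Every $g\in K$ is the class of the sequence $(g(y_i))$. A given proper closed subset of $Y$ is avoided by $y_i$ for almost all $i$. For a divisor $G$, set
$$\mathsf h_G=\lim_{\mathcal U}\frac{h_G(y_i)}{\log H_i},\qquad \ell_G=\lim_{\mathcal U}\frac{\lambda_G(y_i)}{\log H_i}.$$
The number $\mathsf h_G$ is finite. For very ample $G$ this holds because ratios of projective coordinates belong to $K$, and the general case follows by linearity.

If $G$ is effective, then $0\le\ell_G\le\mathsf h_G$. If in addition $\operatorname{div}f\ge-G$, then
$$\mathsf h(f)\le\mathsf h_G\qquad\text{and}\qquad -v(f)\le\ell_G. \tag{4}$$
Letting $\varepsilon$ tend to $0$ in Theorem 2.2, we get
$$\ell_D+\mathsf h_{K_Y}\le0,\qquad\text{and in particular}\quad \mathsf h_{K_Y}\le0. \tag{5}$$

Let $B$ be the sum of the divisors of zeros and the divisors of poles of $t_1,\dots,t_r$. Let $B'$ be the corresponding sum for $u$. Then $\mathsf h_B\le2r$ and $\mathsf h_{B'}=2\mathsf h(u)$. Consider the form
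$$\omega=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_r}{t_r}.$$
Replacing its $j$-th factor by $du/u$ gives $f\omega$.

Both forms are wedge products of forms with logarithmic poles along $D$, so their poles are simple and lie in $D$. The poles of $\omega$ lie in the support of $B$, and those of $f\omega$ in the support of $B+B'$. Thus $E=\operatorname{div}\omega+B$ is effective and linearly equivalent to $K_Y+B$, and
$$\operatorname{div}f\ge-(E+B'),\qquad \operatorname{div}f\ge-(E+D).$$
By (4) and (5),
$$\mathsf h(f)\le\mathsf h_{K_Y}+2r+2\mathsf h(u)\le2r+2\mathsf h(u)$$
and
$$-v(f)\le\ell_E+\ell_D\le\mathsf h_{K_Y}+2r+\ell_D\le2r.\qquad∎$$

## 5. Extension of contracting derivations

We keep a scale fixed. The set $\mathcal O=\{u\in\Omega:v(u)\ge0\}$ is a valuation ring of $\Omega$, with maximal ideal $\mathfrak m=\{v>0\}$. It contains $\mathbb Q$. Let $\|\cdot\|$ be the associated Krull valuation, written multiplicatively, so that $\|u\|\le\|u'\|$ means $u\in u'\mathcal O$.

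A derivation $\partial$ from a subfield of $\Omega$ to $\Omega$ is *contracting* if $\|\partial u\|\le\|u\|$ for every $u$ in that subfield. For any derivation, the non-zero elements satisfying this inequality form a multiplicative group.

Statements like the next one belong to the theory of valued differential fields, where such derivations are called monotone [2]. We give a direct proof.

**Lemma 5.1.** *Let $K$ be a countable subfield of $\Omega$ and let $\eta\in\Omega^n$. Every contracting derivation $\partial:K\to\Omega$ extends to a contracting derivation $K(\eta)\to\Omega$.*

*Proof.* It suffices to extend $\partial$ to the algebraic closure of $K$ and, when $K$ is algebraically closed, to a simple transcendental extension.

The derivation has a unique extension to the algebraic closure $\overline K\subset\Omega$. Let $L$ be a maximal intermediate field on which it is contracting, and suppose that $L\ne\overline K$. Choose $u\in\overline K\setminus L$ of least degree $k$ over $L$. Let $f$ be its monic minimal polynomial, with roots $u=u_1,u_2,\dots,u_k$, and put
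$$\rho=\min_{i\ge2}\|u-u_i\|.$$
Polynomials over $L$ of degree less than $k$ split in $L$. So every non-zero element of $L(u)$ is a product of an element of $L$ and of factors $u-a$ with $a\in L$. To contradict the maximality of $L$, it is enough to prove
$$\|\partial(u-a)\|\le\|u-a\|\qquad(a\in L). \tag{6}$$

Suppose first that $\|u-a\|\le\rho$. After translating $u$, we may take $a=0$. For $i\ge2$, both $\|u\|$ and $\|u_i\|$ are then at most $\|u-u_i\|$. Write $f=\sum c_jX^j$. Each $c_ju^j$ is a sum of products of $k$ factors, the $i$-th factor being $u$ or $-u_i$. Hence
$$\|c_ju^j\|\le\|u\|\prod_{i\ge2}\|u-u_i\|=\|uf'(u)\|.$$
Since $f'(u)\,\partial u=-\sum(\partial c_j)u^j$ and $\|\partial c_j\|\le\|c_j\|$, we obtain (6).

Next we show that some $a_0\in L$ satisfies $\|u-a_0\|\le\rho$. Choose $i\ge2$ such that $z=u_i-u$ has $\|z\|=\rho$. The roots $b$ of $f'$ lie in $L$. If they all satisfied $\|u-b\|>\rho$, we would have
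$$\frac{f'(u+zX)}{f'(u)}=\prod_b\Big(1+\frac{zX}{u-b}\Big)\equiv1\pmod{\mathfrak m[X]}.$$
Non-zero integers are units of $\mathcal O$, so we may integrate this congruence from $0$ to $1$. As $f(u)=f(u_i)=0$, this gives $0\equiv1$, which is false. So $a_0$ exists.

Finally, if $\|u-a\|>\rho$, then $\|a_0-a\|=\|u-a\|$. Now (6) follows by writing $u-a=(u-a_0)+(a_0-a)$. Thus $\partial$ is contracting on $\overline K$.

Now let $K$ be algebraically closed and let $x\in\Omega\setminus K$. The group $K(x)^\times$ is generated by $K^\times$ and the elements $x-a$. So we only need a value $y=\partial x$ such that
$$\|y-\partial a\|\le\|x-a\|\qquad(a\in K). \tag{7}$$
Finitely many of these conditions can always be met. Take $y=\partial a_0$, where $a_0$ minimizes $\|x-a\|$ among the elements $a$ concerned. Then
$$\|\partial a_0-\partial a\|\le\|a_0-a\|\le\|x-a\|.$$
The system (7) is equivalent to the countable family of conditions
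$$|y_i-(\partial a)_i|\le H_i^{1/q}\,|x_i-a_i|\quad\text{for almost all }i\qquad(a\in K,\ q=1,2,\dots).$$
A countable, finitely satisfiable family of such conditions has a solution, by the countable saturation of ultrapowers. ∎

**Corollary 5.1.** *In the situation of Lemma 4.1, let $\eta\in\Omega^n$. Each $\partial_j$ extends to a derivation $K(\eta)\to\Omega$ such that $v(\partial_ju)\ge v(u)-2r$ for all $u\in K(\eta)$.*

*Proof.* By Lemma 4.1, the derivation $H^{-2r}\partial_j$ is contracting. Apply Lemma 5.1. ∎

## 6. Proof of Theorem 3.1

Replacing the polynomials by a maximal linearly independent subfamily, and adding zero polynomials if necessary, we may assume that $N=\binom{n+d}{d}$.

Suppose that the theorem is false. Then, for each positive integer $m$, some variety $V_m$ violates it with $c=m$. We pass to the limit twice, first in the height and then in $m$.

**Step 1. A fixed value of $m$.** Write $V=V_m$ and $t=\dim V$. Enumerate as $R_1,R_2,\dots$ the polynomials of $\mathbb Q[X]=\mathbb Q[X_1,\dots,X_n]$ that do not vanish identically on $V$.

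For each $i$, the open subset $R_1\cdots R_i\ne0$ of $V$ contains a compact set on which the assertion of the theorem fails for arbitrarily large $H$. So we can choose $H_i>i$, a point $\eta_i\in V(\mathbb C)$, and polynomials $P_{1,i},\dots,P_{N,i}$ witnessing this failure, with
$$H_i^{-1/i}\le|R_k(\eta_i)|\le H_i^{1/i}\qquad(k\le i).$$

Take $(H_i)$ as a scale. The sequences define a point $\eta\in V(\Omega)$ and polynomials $P_l\in{}^*\mathbb Q[X]$ with the following properties.

(a) $v(R(\eta))=0$ for every $R\in\mathbb Q[X]$ that does not vanish identically on $V$. In particular, $\eta\in\mathcal O^n$.

(b) The coefficients of the $P_l$ satisfy $\mathsf h\le1$, and $v(P_l(\eta))\ge m$.

(c) The $P_l$ have no common zero $\alpha\in V(\Omega)$ with $v(\alpha-\eta)>1$.

Let $K$ be the field generated by the coefficients of the $P_l$. Choose a transcendence basis $t_1,\dots,t_r$ among these coefficients, so that $r\le N^2$. Let $\partial_1,\dots,\partial_r$ be the derivations of Lemma 4.1, extended to $K(\eta)$ by Corollary 5.1.

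Choose also $E_1,\dots,E_{n-t}\in\mathbb Q[X]$ vanishing on $V$, such that some maximal minor of their Jacobian matrix does not vanish identically on $V$. By (a), the value of this minor at $\eta$ has $v=0$.

**Step 2. Letting $m$ vary.** All the objects of Step 1 depend on $m$, including $v$ and $\mathsf h$. The integers $r$ and $t$ are bounded, so they are constant for almost all $m$.

Consider families $(u_m)$ of elements of $\Omega$, two families being identified when they agree for almost all $m$. Call a family *bounded* if, for some real $C$, we have $v_m(u_m)\ge-C$ for almost all $m$. Call it *negligible* if, for every real $C$, we have $v_m(u_m)\ge C$ for almost all $m$.

The bounded families form a ring, in which the negligible ones form an ideal. A bounded family that is not negligible has a bounded inverse. So the quotient ring is a field $\kappa$, of characteristic zero. The points $\eta$ define a point $\bar\eta\in\kappa^n$.

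Let $k$ be the field of families $u_m\in K_m$ such that $\mathsf h_m(u_m)$ is bounded for almost all $m$. By (3), it embeds in $\kappa$. By Lemma 4.1, it is stable under each $\partial_j$. For $G\in k[X]$, let $\partial_jG$ be the polynomial obtained by differentiating the coefficients.

Consider the prime ideal
$$\mathfrak p=\{G\in k[X]:G(\bar\eta)=0\}.$$
It contains $P_1,\dots,P_N$ by (b). Let $s$ be its codimension. The local ring $k[X]_{\mathfrak p}$ is regular and $k$ has characteristic zero. Hence there are $G_1,\dots,G_s\in\mathfrak p$ and $Q\notin\mathfrak p$ such that
$$Q\,\mathfrak p\subset(G_1,\dots,G_s), \tag{8}$$
and such that the Jacobian matrix $dG(\bar\eta)$ has rank $s$.

The matrices $dE(\eta)$ of Step 1 have bounded entries. They define a matrix over $\kappa$ of rank $n-t$. Let $T\subset\kappa^n$ be its kernel, and put
$$e=\dim\, dG(\bar\eta)(T).$$

*We claim that all minors of order $e+1$ of the matrix $M=(\partial_jG_l)_{l,j}$ belong to $\mathfrak p$.*

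For each $m$, the chain rule gives
$$\partial_j\big(G_l(\eta)\big)=(\partial_jG_l)(\eta)+dG_l(\eta)\cdot\partial_j\eta,\qquad dE(\eta)\cdot\partial_j\eta=0.$$
The family $G_l(\eta)$ is negligible. By Corollary 5.1, the family $\partial_j(G_l(\eta))$ is therefore negligible, and $\partial_j\eta$ is bounded. So the image of $\partial_j\eta$ in $\kappa^n$ lies in $T$, and every column of $M(\bar\eta)$ lies in $dG(\bar\eta)(T)$. This proves the claim.

**Step 3. A common zero near $\eta$.** The kernel of $dG(\bar\eta)$ on $T$ has dimension $t-e$. We can therefore choose index sets $I$ and $J$, with $|J|=t-e$, such that
$$\Phi=\big(G_1,\dots,G_s,\ (E_i)_{i\in I},\ (X_j-\eta_j)_{j\in J}\big)$$
consists of $n$ polynomials and its Jacobian determinant $\Delta$ at $\eta$ is not negligible. Here $\eta_j$ denotes the $j$-th coordinate of $\eta$. The vector $\Phi(\eta)$ is negligible, while $Q(\eta)$ is not.

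There is thus a number $C\ge1$ such that, for almost all $m$, the coefficients of $\Phi$ and $Q$ have $v\ge-C$, and
$$v(\Delta)\le C,\qquad v(Q(\eta))\le C,\qquad v(\Phi(\eta))>2(n+1)C.$$
By (8), the product of $Q$ with any $P_l$, or with any minor of order $e+1$ of $M$, is a polynomial combination of $G_1,\dots,G_s$. These finitely many identities hold in $K_m[X]$ for almost all $m$.

*We now fix one $m$ for which all these statements hold.*

The system $H^{-C}\Phi$ has coefficients in $\mathcal O$, and its Jacobian determinant at $\eta$ has $v\le(n+1)C$. The ring $\mathcal O$ is henselian, because $\Omega$ is algebraically closed. The Hensel–Newton lemma gives $\alpha\in\mathcal O^n$ with
$$\Phi(\alpha)=0,\qquad v(\alpha-\eta)>(n+1)C\ge2C. \tag{9}$$
This estimate ensures that $d\Phi(\alpha)$ is invertible and that $Q(\alpha)\ne0$. Consequently
$$P_1(\alpha)=\dots=P_N(\alpha)=0,\qquad \operatorname{rank}M(\alpha)\le e. \tag{10}$$

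**Step 4. The point $\alpha$ lies on $V$.** Let $\mathcal D$ be any derivation of $\Omega$. Its restriction to $K$ is $\sum_j\mu_j\partial_j$, where $\mu_j=\mathcal Dt_j/t_j$. The $E_i$ have rational coefficients, so differentiating $\Phi(\alpha)=0$ gives
$$d\Phi(\alpha)\cdot\mathcal D\alpha=\big(-M(\alpha)\mu,\ 0,\ (\mathcal D\eta_j)_{j\in J}\big).$$
By (10), the right-hand side lies in a subspace of $\Omega^n$ of dimension at most $e+|J|=t$. This subspace does not depend on $\mathcal D$. Since $d\Phi(\alpha)$ is invertible, the vectors $\mathcal D\alpha$ span a space of dimension at most $t$.

A derivation of $\Omega$ can be given arbitrary values on algebraically independent elements. It follows that
$$\operatorname{trdeg}_{\mathbb Q}\mathbb Q(\alpha)\le t.$$

Let $R\in\mathbb Q[X]$ vanish at $\alpha$. Then $v(R(\eta))>0$ by (9), so $R$ vanishes on $V$ by (a). The Zariski closure of $\alpha$ over $\mathbb Q$ therefore contains $V$. It is irreducible and of dimension at most $t=\dim V$, so it equals $V$.

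Thus $\alpha\in V(\Omega)$. Together with (9) and (10), this contradicts (c). ∎

## 7. Points on algebraic curves

Let $f_0=1,f_1,\dots,f_n$ be holomorphic functions on a connected open set $\mathcal W\subset\mathbb C$, all algebraic over $\mathbb Q(x)$. Let $\mathcal F(H)$ be the set of functions $\sum x_if_i$ that are not identically zero and have integer coefficients $|x_i|\le H$.

The following lemma takes the place of factorization and resultants in the usual proof of Gel'fond's criterion.

**Lemma 7.1.** *There are positive numbers $B$ and $B'$, depending only on $n$, and a finite set $S$ of algebraic numbers with the following property. Every $\xi\in\mathcal W\setminus S$ has a neighbourhood $U$ such that, for all large $H$ and all $\eta\in U$:*

(i) *a function of $\mathcal F(H)$ vanishes at no more than one point of the disc $|x-\eta|\le H^{-B}$;*

(ii) *two functions of $\mathcal F(H)$ whose moduli at $\eta$ are at most $H^{-B'}$ have a common zero in that disc.*

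*Proof.* Put $n'=n^2+n+1$ and $c=c(n',1)$, and consider the map
$$\phi(x)=\big(x,\ (f_i^{(j)}(x))_{1\le i\le n,\ 0\le j\le n}\big)\in\mathbb C^{n'}.$$
The Zariski closure over $\mathbb Q$ of its image is an irreducible curve $V$. Choose among the $f_i$ a basis of their span over $\mathbb C$, and let $W$ be its Wronskian. It is a non-zero function, algebraic over $\mathbb Q(x)$.

Let $S$ be the set of points $x$ such that $W(x)=0$, or $\phi(x)\notin V^\circ$, or $\phi(x)$ is a singular point of $V$. It is finite and consists of algebraic numbers.

Let $\xi\notin S$. Near $\phi(\xi)$, the set $V(\mathbb C)$ coincides with the image of $\phi$. Near $\xi$, no non-zero combination of the $f_i$ has a zero of order greater than $n$. Let $U$ be a small closed disc around $\xi$.

For $F\in\mathcal F(H)$, each of $F,F',\dots,F^{(n)}$ is a polynomial of degree at most one in $\phi$, with integer coefficients of modulus at most $H$. Let $b\ge1$. Theorem 3.1, applied with $H^b$ in place of $H$, gives the following for large $H$.

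$(*)$ Any collection of such functions whose moduli at $\eta\in U$ are at most $H^{-cb}$ has a common zero within $H^{-b}$ of $\eta$.

Define
$$b_n=c,\qquad b_{j-1}=c\,(b_j+2)\quad(1\le j\le n),\qquad B=b_0+2,\qquad B'=cB.$$
Assertion (ii) is a case of $(*)$.

To prove (i), let $F\in\mathcal F(H)$. Let $e\le n$ be the least index with $|F^{(e)}(\eta)|>H^{-b_e}$. Such an index exists, since otherwise $(*)$ would give a zero of $F$ of order greater than $n$.

Let $\Sigma$ be the disc $|x-\eta|\le H^{-b_e-2}$, which contains the disc of the statement. Since $F^{(e+1)}\ll H$, we have, for large $H$,
$$|F^{(e)}(x)-F^{(e)}(\eta)|\le\tfrac12|F^{(e)}(\eta)|\qquad(x\in\Sigma). \tag{11}$$
If $e=0$, then $F$ has no zero in $\Sigma$.

If $e\ge1$, then $F,\dots,F^{(e-1)}$ have modulus at most $H^{-b_{e-1}}$ at $\eta$. By $(*)$, they have a common zero $\alpha\in\Sigma$. Taylor's formula gives
$$F(x)=(x-\alpha)^e\int_0^1\frac{(1-\tau)^{e-1}}{(e-1)!}\,F^{(e)}\big(\alpha+\tau(x-\alpha)\big)\,d\tau\qquad(x\in\Sigma).$$
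The integral is non-zero by (11). Hence $\alpha$ is the only zero of $F$ in $\Sigma$. ∎

*Proof of Theorem 3.2.* Suppose first that $\theta$ is algebraic. Let $V$ be its set of conjugates. A rational form that does not vanish at $\theta$ has no zero on $V$. So Theorem 3.1 gives $\hat w(\theta)\le c(n,1)$.

Otherwise, let $\xi$ be a transcendental coordinate of $\theta$. Each $\theta_i$ is a simple root of its minimal polynomial over $\mathbb Q(\xi)$. Hence $\theta_i=f_i(\xi)$, where $f_i$ is holomorphic near $\xi$ and algebraic over $\mathbb Q(x)$. Lemma 7.1 applies, since $\xi\notin S$.

Assume that $\hat w(\theta)>B'$. For every large integer $k$ there is then a function $F_k\in\mathcal F(2^k)$ with
$$0<|F_k(\xi)|\le2^{-(k+1)B'}.$$
By (ii), the functions $F_k$ and $F_{k+1}$ have a common zero $\alpha_k$ with $|\alpha_k-\xi|\le2^{-(k+1)B}$.

Both $\alpha_{k-1}$ and $\alpha_k$ are zeros of $F_k$ within $2^{-kB}$ of $\xi$. They are equal by (i). The sequence $(\alpha_k)$ is thus eventually constant, and it tends to $\xi$. Hence $F_k(\xi)=0$ for large $k$, a contradiction. ∎

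*Proof of Corollary 3.2.* Take $f_i=x^{a_i}$ and $\mathcal W=\mathbb C$. Apply Lemma 7.1(i) with $\eta$ equal to one of the roots. This gives the required estimate, with $B(n)=B$, near every point outside $S$. The finitely many polynomials of small height only affect the implied constant.

If $\xi\in S$ is non-zero, choose a positive integer $q$ with $\xi/q\notin S$. The substitution $X\mapsto qX$ preserves the shape of the polynomial and multiplies its height by at most $q^{a_n}$. So the estimate also holds near $\xi$. The corollary follows from the compactness of the annulus. ∎

*Proof of Theorem 3.3.* If $1,\theta_1,\theta_2$ are linearly dependent over $\mathbb Q$, then $\hat w(\theta)\le1$. If $\theta$ is algebraic, Theorem 2.1(i) applies. We exclude these cases. Then $\Theta=(1,\theta_1,\theta_2)$ lies on a unique $\mathbb Q$-irreducible curve $\Gamma\subset\mathbb P^2$. This curve is not a line, and $\Theta$ is a smooth point of it.

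Suppose that $2+\sqrt3<w<\hat w(\theta)$. As in [6], let $(\mathbf x_k)$ be a sequence of minimal points in $\mathbb Z^3$ for the linear form $\mathbf x\cdot\Theta$. Their norms $X_k$ increase, the values $|\mathbf x_k\cdot\Theta|$ decrease, and
$$|\mathbf x_k\cdot\Theta|\le X_{k+1}^{-w}$$
for large $k$. Two consecutive minimal points are linearly independent. The vector $\mathbf y_k=\mathbf x_k\wedge\mathbf x_{k+1}$ defines a point $y_k\in\mathbb P^2(\mathbb Q)$ with
$$\operatorname{dist}(y_k,\Theta)\ll X_{k+1}^{1-w}\,|\mathbf y_k|^{-1}. \tag{12}$$
So $y_k$ tends to $\Theta$, and the set $I$ of indices with $y_k\ne y_{k-1}$ is infinite.

For $k\in I$, the determinant of $\mathbf x_{k-1},\mathbf x_k,\mathbf x_{k+1}$ is a non-zero integer. Hence $1\ll X_k^{1-w}X_{k+1}$, and so
$$|\mathbf y_k|\ll X_kX_{k+1}\ll X_{k+1}^{w/(w-1)}.$$
Then (12) gives
$$-\log\operatorname{dist}(y_k,\Theta)\ge(1+\lambda)\,h(y_k)-O(1),\qquad \lambda=\frac{(w-1)^2}{w}>2, \tag{13}$$
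where $h$ is the logarithmic height on $\mathbb P^2$.

Apply Theorem 2.2 on an embedded resolution of $\Gamma$, taking for $D$ the reduced total transform. The canonical divisor there is the pull-back of $K_{\mathbb P^2}$ plus an effective divisor. So, for every $\varepsilon>0$, the rational points $y$ outside a finite union of curves defined over $\mathbb Q$ satisfy
$$-\log\operatorname{dist}(y,\Theta)\le(3+\varepsilon)\,h(y)+O(1).$$
Among these curves, only $\Gamma$ can pass through $\Theta$. Since $h(y_k)$ tends to infinity, (13) shows that $y_k\in\Gamma$ for all large $k\in I$. By the definition of $I$, this then holds for all large $k$.

Thus $\Gamma$ has infinitely many rational points. It is geometrically irreducible, and its genus is at most one by Faltings' theorem. For large $k\in I$, the line with coefficients $\mathbf x_k$ meets $\Gamma$ in the two distinct rational points $y_{k-1}$ and $y_k$. By (12),
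$$\operatorname{dist}(y_{k-1},y_k)\ll X_k^{1-w}. \tag{14}$$

If the genus is zero, parametrize $\Gamma$ birationally over $\mathbb Q$. The two points come from two distinct rational roots of a non-zero integer polynomial of height $\ll X_k$. The product of their denominators divides its leading coefficient. Hence $\operatorname{dist}(y_{k-1},y_k)\gg X_k^{-1}$, which contradicts (14).

If the genus is one, the two points have height $O(\log X_k)$, since they lie in the intersection of $\Gamma$ with that line. Their difference on the associated elliptic curve is a non-zero rational point of height $O(\log X_k)$. Siegel's theorem [25, Theorem IX.3.1] gives $\operatorname{dist}(y_{k-1},y_k)\gg X_k^{-\varepsilon}$ for every $\varepsilon>0$. This again contradicts (14). ∎

## 8. Questions of size

Let $C^*(n)$ be the supremum of $\hat w(\theta)$ over the points $\theta\in\mathbb R^n$ of transcendence degree at most one. It is finite by Theorem 3.2. It is at least the supremum of the classical exponent $\hat w_n$, whose exact value for $n\ge3$ is not determined here. Nor do our results settle Wirsing's conjecture on approximation by algebraic numbers.

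For $n=2$, Roy's examples and Theorem 3.3 give
$$\frac{3+\sqrt5}{2}\le C^*(2)\le2+\sqrt3 .$$
By Jarník's identity, the corresponding supremum for uniform simultaneous approximation, taken over points with $1,\theta_1,\theta_2$ linearly independent over $\mathbb Q$, lies between $(\sqrt5-1)/2$ and $\sqrt3-1$. Are the Fibonacci continued fractions extremal among the points of all algebraic plane curves?

For large $n$, the limit taken in Part 6 gives no rate of growth. It would be interesting to know whether $C^*(n)=O(n)$, and even whether the bound $2n-1$ of Davenport and Schmidt holds on every algebraic curve.

Finally, the proof of Theorem 3.1 uses Theorem 2.2 only through Lemma 4.1, and any bounds depending on $r$ and $\mathsf h(u)$ for the height, and on $r$ alone for the valuation, would serve there. We do not know whether Theorem 3.2 can be proved without an input of this kind.

## References

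[1] L. Alpöge, announcement of a proof of an effective form of Vojta's conjecture, December 7, 2026.

[2] M. Aschenbrenner, L. van den Dries and J. van der Hoeven, *Asymptotic Differential Algebra and Model Theory of Transseries*, Ann. of Math. Studies 195, Princeton, 2017.

[3] B. Arbour and D. Roy, *A Gel'fond type criterion in degree two*, Acta Arith. 111 (2004), 97–103.

[4] Y. Bugeaud and M. Laurent, *Exponents of Diophantine approximation and Sturmian continued fractions*, Ann. Inst. Fourier 55 (2005), 773–804.

[5] Y. Bugeaud and M. Laurent, *On exponents of homogeneous and inhomogeneous Diophantine approximation*, Mosc. Math. J. 5 (2005), 747–766.

[6] H. Davenport and W. M. Schmidt, *Approximation to real numbers by quadratic irrationals*, Acta Arith. 13 (1967), 169–176.

[7] H. Davenport and W. M. Schmidt, *Approximation to real numbers by algebraic integers*, Acta Arith. 15 (1969), 393–416.

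[8] L. van den Dries and K. Schmidt, *Bounds in the theory of polynomial rings over fields. A nonstandard approach*, Invent. Math. 76 (1984), 77–91.

[9] M. Hindry and J. H. Silverman, *Diophantine Geometry. An Introduction*, Graduate Texts in Math. 201, Springer, 2000.

[10] V. Jarník, *Zum Khintchineschen "Übertragungssatz"*, Trav. Inst. Math. Tbilissi 3 (1938), 193–212.

[11] A. Khintchine, *Über eine Klasse linearer diophantischer Approximationen*, Rend. Circ. Mat. Palermo 50 (1926), 170–195.

[12] D. Kleinbock, N. Moshchevitin and B. Weiss, *Singular vectors on manifolds and fractals*, Israel J. Math. 245 (2021), 589–613.

[13] P. Koiran, *Root separation for trinomials*, J. Symbolic Comput. 95 (2019), 151–161.

[14] E. R. Kolchin, *Rational approximation to solutions of algebraic differential equations*, Proc. Amer. Math. Soc. 10 (1959), 238–244.

[15] M. Li and Z. Hong, *A weighted subspace theorem for lacunary series and Diophantine exponents of $U_m$-numbers*, arXiv:2612.32818.

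[16] S. Lozier and D. Roy, *Simultaneous approximation to a real number and to its cube by rational numbers*, Acta Arith. 156 (2012), 39–73.

[17] M. Mignotte, *Some useful bounds*, in Computer Algebra, Springer, 1982, 259–263.

[18] N. Moshchevitin, *Approximation to a real number and its cube by rational numbers*, arXiv:2611.35899.

[19] OpenAI, *Vojta's conjecture and strong Bombieri–Lang*, preprint, December 11, 2026, github.com/openai/math.

[20] H. Pasten, *Arithmetic derivatives through geometry of numbers*, Canad. Math. Bull. 65 (2022), 906–923.

[21] A. Poëls, *On uniform polynomial approximation*, arXiv:2405.07219.

[22] D. Roy, *Approximation to real numbers by cubic algebraic integers I*, Proc. London Math. Soc. 88 (2004), 42–62.

[23] D. Roy, *Rational approximation to real points on conics*, Ann. Inst. Fourier 63 (2013), 2331–2348.

[24] W. M. Schmidt, *Diophantine Approximation*, Lecture Notes in Math. 785, Springer, 1980.

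[25] J. H. Silverman, *The Arithmetic of Elliptic Curves*, 2nd ed., Graduate Texts in Math. 106, Springer, 2009.

[26] P. Vojta, *Diophantine Approximations and Value Distribution Theory*, Lecture Notes in Math. 1239, Springer, 1987.

[27] P. Vojta, *Diophantine approximation and Nevanlinna theory*, in Arithmetic Geometry, Lecture Notes in Math. 2009, Springer, 2011, 111–224.
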